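\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\restr}{{\upharpoonright}}

\begin{document}

\title{A short construction of small $\aleph_1$-free $E$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"obel, Shelah and Str\"ungmann proved in ZFC that, over a countable
principal ideal domain $F$ with infinitely many primes, there are
$\aleph_1$-free $E(F)$-algebras of every regular cardinality $\lambda$
with $\aleph_1\le\lambda\le 2^{\aleph_0}$. We give a short elementary
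proof, which covers singular $\lambda$ as well. The algebra is defined
by one formula inside a polynomial ring, and its endomorphisms are
read off from countably many evaluation maps.
\end{abstract}

\maketitle

\section{Introduction}

A commutative unital algebra $R$ over a commutative ring $F$ is an
\emph{$E(F)$-algebra} if $h(r)=h(1)r$ for all $F$-linear maps
$h:R\to R$ and all $r\in R$. For $F=\Z$ these are the $E$-rings of
Schultz \cite{S}; see \cite{BS} and \cite{GT} for their theory. A
module is \emph{$\aleph_1$-free} if its countably generated submodules
are free. A free module of rank at least two has too many
endomorphisms to be an $E(F)$-algebra, so one asks how nearly free such
an algebra can be.

Dugas, Mader and Vinsonhaler \cite{DMV} obtained large $\aleph_1$-free
$E$-rings from Shelah's Black Box. Using the diamond principle,
G\"obel and Str\"ungmann \cite{GSt} found uncountable $E$-rings which
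are \emph{almost-free}, that is, all their subgroups of smaller
cardinality are free. G\"obel, Shelah and Str\"ungmann \cite{GSS} then
proved in ZFC that there is an $\aleph_1$-free $E(F)$-algebra of
cardinality $\lambda$ whenever $F$ is a countable principal ideal
domain with infinitely many primes and $\lambda$ is regular with
$\aleph_1\le\lambda\le2^{\aleph_0}$. For modules of these sizes with
prescribed endomorphism rings see \cite{GS1,GS2,CG}.

The algebra in \cite{GSS} is the union of a transfinite chain inside a
completion, built over a forest of $\lambda$ trees. An endomorphism is
studied through the polynomials which represent its values. These are
made uniform by repeated thinning out, and their supports are then
compared. This gives a separate multiplier for each element of a dense
subalgebra, and an argument with Fodor's lemma shows that the
multipliers agree.

We prove the same existence theorem with a different algebra $R$, for
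which the values of an endomorphism never have to be written as
polynomials. We first choose countably many evaluation maps $\pi_k$
which separate the elements of a polynomial ring, and we reserve an
infinite set of primes for each of them. Then we define $R$ so that
$\pi_k$ maps it into the localization $F_k$ of $F$ at these primes. As
$F_k$ is countable, one application of the pigeonhole principle to the
generators shows that every linear map $R\to F_k$ is a multiple of
$\pi_k$. Applied to the maps $\pi_k\circ h$, this is the theorem. No
completion, transfinite recursion, almost disjoint family or
stationary set occurs. Regularity of $\lambda$ is not needed either,
so we also obtain the singular case, which the closing remark of
\cite{GSS} announces without proof as considerably harder.

Several ingredients are borrowed. The closest source is
G\"obel and Shelah \cite{GS1}, who strengthened Eda's theorem \cite{E}
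on $\aleph_1$-free groups with trivial dual. From \cite{GS1} and
\cite{GSS} we take divisibility relations along a branch $\eta$ which
contain a term $\eta(n)x$, and the idea of isolating $x$ by
subtracting two relations at a branch point. Localization at separate
sets of primes also appears in \cite{GS1}. Lemma~\ref{points} is the
usual proof of the Hewitt--Marczewski--Pondiczery density theorem, and
the exponents in Section~3 are a form of Kronecker's substitution. The
last step is the familiar observation that submodules of products of
$E$-modules, in the sense of \cite{BS}, are $E$-modules. What we add
is the choice of relations compatible with a separating family of
evaluations, and the resulting reduction to targets of rank one.

The proof below is self-contained. We write ${}^n2$ and ${}^\omega2$
for the sets of $0$--$1$ sequences of length $n$ and $\omega$, and
$\eta\restr n=(\eta(0),\dots,\eta(n-1))$. For other terminology see
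\cite{F}.

\section{Primes, branches and evaluations}

Throughout, $F$ is a countable principal ideal domain with infinitely
many prime ideals, and $Q$ is its quotient field. These are the
\emph{$p$-domains} of \cite[Section 2]{GSS}. There $F$ comes with
pairwise coprime non-zero elements $s_n$ defining a Hausdorff
topology, that is, $\bigcap_n s_0\cdots s_nF=0$. Infinitely many $s_n$
are then non-units, and so there are infinitely many primes.
Conversely, any sequence of non-associate primes can serve as the
$s_n$.

Choose one generator for each non-zero prime ideal of $F$, and list
these generators without repetition as
\[ p_{kn}\qquad(k\le n<\omega). \]
Let $F_{(p)}\subseteq Q$ be the localization of $F$ at the prime $p$,
and put
\[ F_k=\bigcap_{n\ge k}F_{(p_{kn})}. \]
This is a countable ring which contains $F$ and all $1/p_{jn}$ with
$j\ne k$. The numerator of a non-zero fraction has only finitely many
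prime divisors. Hence
\begin{equation}\label{zero}
 x\in p_{kn}F_k\ \text{ for infinitely many } n
 \quad\Longrightarrow\quad x=0.
\end{equation}

Let $\lambda$ be any cardinal with
$\aleph_1\le\lambda\le2^{\aleph_0}$. Fix a set
$V\subseteq{}^\omega2$ of $\lambda$ branches of the tree
$T=\bigcup_{n<\omega}{}^n2$, and form the polynomial rings
\[ B=F[t,\,y_\eta:\eta\in V]\ \subseteq\ QB=Q[t,\,y_\eta:\eta\in V] \]
in independent commuting variables.

\begin{lemma}\label{points}
There are $Q$-algebra homomorphisms $\pi_k:QB\to Q$ $(k<\omega)$ with
$\pi_k(B)\subseteq F$ and $\bigcap_k\ker\pi_k=0$.
\end{lemma}

\begin{proof}
For $c\in F$, $m<\omega$ and $g:{}^m2\to F$ consider the evaluation
$t\mapsto c$, $y_\eta\mapsto g(\eta\restr m)$. There are countably
many such maps; list them as $\pi_k$. Let $0\ne f\in QB$. Since $F$ is
infinite, the finitely many variables in $f$ can be given values in
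$F$ at which $f$ does not vanish. The branches occurring in $f$ have
distinct restrictions to some $m$, so one of the $\pi_k$ assigns these
values.
\end{proof}

\section{The Construction}

Fix an injection $e:T\to\{j!:j\ge2\}$, and put $t_k=t-\pi_k(t)$.

\begin{definition}\label{ring}
For $\eta\in V$ and $k\le n<\omega$ let
\[ a_{\eta kn}=t_k^{\,e(\eta\restr n)}+\eta(n)t_k+\pi_k(y_\eta),
 \qquad y_{\eta kn}=\frac{y_\eta-a_{\eta kn}}{p_{kn}}. \]
Our algebra is
\[ R=B[\,y_{\eta kn}:\eta\in V,\ k\le n<\omega\,]\subseteq QB. \]
\end{definition}

Thus $a_{\eta kn}\in F[t]$ is monic of degree $e(\eta\restr n)$, and
\begin{equation}\label{rel}
 y_\eta-\pi_k(y_\eta)\equiv t_k^{\,e(\eta\restr n)}+\eta(n)t_k
 \pmod{p_{kn}R}.
\end{equation}
Each summand of $a_{\eta kn}$ has one purpose. The first makes $R$
$\aleph_1$-free, the second controls linear maps, and the third gives
the next lemma.

\begin{lemma}\label{image}
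$\pi_k(R)\subseteq F_k$ for every $k<\omega$.
\end{lemma}

\begin{proof}
We check the generators. We have $\pi_k(B)\subseteq F$, and
$\pi_k(t_k)=0$ gives $\pi_k(y_{\eta kn})=0$. If $j\ne k$, then
$\pi_k(y_{\eta jn})\in p_{jn}^{-1}F\subseteq F_k$.
\end{proof}

\begin{theorem}\label{free}
The algebra $R$ is a domain of cardinality $\lambda$, and it is
$\aleph_1$-free as an $F$-module.
\end{theorem}

\begin{proof}
The first assertion follows from $B\subseteq R\subseteq QB$. For the
second it suffices to show that submodules of finite rank are finitely
generated. This is Pontryagin's criterion \cite[Theorem 19.1]{F}: a
countable submodule is the union of a chain
$0=U_0\subseteq U_1\subseteq\cdots$ of its pure submodules of finite
rank, and it is free because each $U_{i+1}/U_i$ is then finitely
generated and torsion-free, hence free.

So let $U\subseteq R$ have finite rank. There are a finite set
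$W\subseteq V$ and an integer $d\ge2$ such that $U$ lies in the
$Q$-span of the finite set $M$ of monomials
\[ w=t^{\,i}\prod_{\eta\in W}y_\eta^{\,i_\eta} \]
of total degree less than $d$. We bound the denominators in $U$ one
prime at a time.

Let $p=p_{kn}$ and $B_{(p)}=F_{(p)}[t,\,y_\eta:\eta\in V]$. Let
$\sigma$ be the $Q[t]$-algebra automorphism of $QB$ given by
\[ \sigma(y_\eta)=a_{\eta kn}+py_\eta,\qquad
 \sigma^{-1}(y_\eta)=y_{\eta kn}\qquad(\eta\in V). \]
It maps $B_{(p)}$ into itself and $y_{\eta kn}$ to $y_\eta$. All other
generators of $R$ lie in $B_{(p)}$, so $\sigma(R)\subseteq B_{(p)}$.

\smallskip
(i) \emph{We have $p^dU\subseteq B_{(p)}$.} If $u\in U$, then
$\sigma(u)\in B_{(p)}$ has total degree less than $d$ in the variables
$y_\eta$. We recover $u$ from it by substituting
$y_{\eta kn}\in p^{-1}B$ for $y_\eta$. Hence $p^du\in B_{(p)}$.

\smallskip
(ii) \emph{There is $n_0$, depending only on $W$ and $d$, such that
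$U\subseteq B_{(p)}$ if $n\ge n_0$.} Since $e$ is injective, we can
choose $n_0$ so that for $n\ge n_0$ the numbers $e(\eta\restr n)$
$(\eta\in W)$ are distinct and at least $d!$. When these factorials
and the number $1$ are arranged in increasing order, each term is at
least $d$ times its predecessor. As with expansions in base $d$, the
sums
\[ i+\sum_{\eta\in W}i_\eta\,e(\eta\restr n)
 \qquad(0\le i,\,i_\eta<d) \]
are therefore pairwise distinct. Modulo $p$, the element $\sigma(w)$
equals $t^i\prod_{\eta\in W}a_{\eta kn}^{\,i_\eta}$, a monic
polynomial in $t$ whose degree is this sum. So the $\sigma(w)$
$(w\in M)$ are linearly independent over $F/pF$ in
$B_{(p)}/pB_{(p)}$.

Suppose that $u\in U\setminus B_{(p)}$, and take the least $j\ge1$
with $p^ju\in B_{(p)}$. Then $p^ju=\sum_{w\in M}c_ww$, where the
$c_w\in F_{(p)}$ are not all divisible by $p$. But
$\sum_w c_w\sigma(w)=p^j\sigma(u)\in pB_{(p)}$, contrary to the
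independence just shown. This proves (ii).

\smallskip
Let $q$ be the product of the finitely many primes $p_{kn}$ with
$k\le n<n_0$. By (i) and (ii), $q^dU\subseteq\bigcap_pB_{(p)}=B$. Thus
$U\cong q^dU\subseteq\bigoplus_{w\in M}Fw$ is finitely generated.
\end{proof}

\section{Main Theorem}

It remains to find the endomorphisms of $R$. We first determine its
linear maps into the rings $F_k$.

\begin{proposition}\label{functional}
If $k<\omega$ and $\varphi:R\to F_k$ is $F$-linear, then
$\varphi(r)=\varphi(1)\pi_k(r)$ for all $r\in R$.
\end{proposition}

\begin{proof}
We first show that $\varphi(t_kR)=0$. Fix $r\in R$. As $V$ is
uncountable and $F_k$ is countable, the map
\[ \eta\longmapsto\varphi\bigl((y_\eta-\pi_k(y_\eta))\,r\bigr) \]
is constant on an infinite set $V'\subseteq V$. Given $m\ge k$, two
distinct branches $\eta,\mu\in V'$ have the same restriction to $m$.
Let $n\ge m$ be the first place where they differ, say $\eta(n)=1$ and
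$\mu(n)=0$. Since $\eta\restr n=\mu\restr n$, relation \eqref{rel}
gives
\[ (y_\eta-\pi_k(y_\eta))-(y_\mu-\pi_k(y_\mu))\equiv t_k
 \pmod{p_{kn}R}. \]
Multiply by $r$ and apply $\varphi$. The left side becomes zero, so
$\varphi(t_kr)\in p_{kn}F_k$. This happens for arbitrarily large $n$,
and \eqref{zero} yields $\varphi(t_kr)=0$.

Now let $b\in B$ and $n\ge k$. Modulo the ideal $t_kR+p_{kn}R$ we have
$t\equiv\pi_k(t)$ and, by \eqref{rel}, $y_\eta\equiv\pi_k(y_\eta)$ for
all $\eta\in V$. Hence $b-\pi_k(b)$ belongs to this ideal. As
$\pi_k(b)\in F$ and $\varphi(t_kR)=0$, we get
\[ \varphi(b)-\varphi(1)\pi_k(b)\in p_{kn}F_k
 \qquad\text{for all } n\ge k. \]
By \eqref{zero}, the $F$-linear maps $\varphi$ and $\varphi(1)\pi_k$
from $R$ to $Q$ agree on $B$. Every element of $R$ is carried into $B$
by a non-zero scalar from $F$, so they agree on $R$.
\end{proof}

\begin{mtheorem}\label{main}
Let $F$ be a countable principal ideal domain with infinitely many
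prime ideals, and let $\lambda$ be any cardinal with
$\aleph_1\le\lambda\le2^{\aleph_0}$. Then the domain $R$ of
Definition~\ref{ring} is an $\aleph_1$-free $E(F)$-algebra with
$|R|=\lambda$.
\end{mtheorem}

\begin{proof}
Theorem~\ref{free} gives the cardinality and $\aleph_1$-freeness. Let
$h:R\to R$ be $F$-linear and let $r\in R$. By Lemma~\ref{image},
Proposition~\ref{functional} applies to $\pi_k\circ h$, so
\[ \pi_k(h(r))=\pi_k(h(1))\,\pi_k(r)=\pi_k(h(1)r)
 \qquad\text{for all } k<\omega. \]
Lemma~\ref{points} now gives $h(r)=h(1)r$.
\end{proof}

Taking $F=\Z$ and $\lambda=\aleph_1$, we recover the result in the
title of \cite{GSS}.

\begin{corollary}
In ZFC, some $E$-ring of cardinality $\aleph_1$ has an almost-free
additive group.
\end{corollary}

\begin{remark}
Countability of $F$ can be weakened to $|F|<\lambda$. List only a
countably infinite set of primes as the $p_{kn}$, and in
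Lemma~\ref{points} take all values from a fixed countably infinite
subset of $F$. An unlisted prime $p$ satisfies $R\subseteq B_{(p)}$,
so it contributes no denominators in Theorem~\ref{free}. Since
$|F_k|<\lambda$, every map $V\to F_k$ still has an infinite fibre, as
Proposition~\ref{functional} requires. The rest of the proof is
unchanged.
\end{remark}

\end{document}
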